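\documentclass{amsart}
\usepackage{amssymb, amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BUsix}{BU\langle 6\rangle}

\title[The cycle map of a highly acyclic group]{On the cycle map of a highly acyclic finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $p$ be a prime number. We construct finite groups whose mod $p$ cohomology vanishes in an arbitrarily long range of degrees, while the Chow groups of their classifying spaces have arbitrarily large $p$-torsion in every codimension from $3$ to a given bound. This cannot happen in codimensions $1$ and $2$. We also determine all relations among mod $p$ Chern classes in the Chow ring that are forced by such a vanishing of cohomology.
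\end{abstract}
\maketitle

\section{Introduction}\label{section:1}

Let $G$ be a finite group, viewed as an algebraic group over $\mathbb{C}$, and let $p$ be a prime number. In \cite{totaro-1999}, Totaro defined the Chow ring $CH^*BG$ of its classifying space. It comes with the cycle maps
\[
CH^iBG\to H^{2i}(BG;\Z),\qquad CH^iBG/p\to H^{2i}(BG),
\]
where $H^*(-)$ stands for mod $p$ cohomology. Cohomology is much easier to compute than the Chow ring, and a basic problem in the subject is to decide how far the former controls the latter. The following holds for every finite group.
\begin{enumerate}
\item The integral cycle map is injective for $i\leq 2$. For $i=2$, Totaro deduced this from a theorem of Merkurjev in \cite[Corollary 3.5]{totaro-1999}.
\item Every element in the kernel of the mod $p$ cycle map is nilpotent. This follows from a theorem of Yagita, see \cite[Chapter 8]{totaro-2014}.
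\end{enumerate}
On the other hand, Totaro found in \cite{totaro-1997} finite $2$-groups for which the mod $2$ cycle map has a kernel in codimension $2$ and the integral cycle map has a kernel in codimension $3$. For odd $p$, groups with a mod $p$ kernel in codimension $2$ were given by Totaro in \cite[Chapter 15]{totaro-2014} and by Kameko in \cite{kameko}. In each of these examples, the cycle is shown to be non-zero by means of a Steenrod operation on a cohomology class of degree $4$. So cohomology in low degrees still accounts for the cycle.

In this paper, we show that from codimension $3$ on, no fixed range of cohomology gives any upper bound for the Chow group.

\begin{theorem}\label{theorem:1.1}
Let $p$ be a prime number, $n\geq 3$ an integer and $A$ a finite abelian $p$-group. There exists a finite group $G$ such that $H^i(BG)=\{0\}$ for $0<i\leq 2n$ and $CH^iBG$ has a subgroup isomorphic to $A$ for every $i$ with $3\leq i\leq n$.
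\end{theorem}

By (1), the bound $3$ is optimal. The cycles in Theorem~\ref{theorem:1.1} come from Chern classes, and we can say which relations these satisfy. Give the Chern class $c_i$ degree $i$, and let $\BUsix$ be the $5$-connected cover of $BU$. Its integral cohomology is torsion-free and its rational cohomology is $\mathbb{Q}[c_3,c_4,\dots]$. Let
\[
J\subset H^*(BU)=\Z/p[c_1,c_2,\dots]
\]
be the smallest ideal that contains $c_1$, $c_2$ and is closed under the reduced power operations. The quotient by $J$ is the polynomial algebra on those $c_i$ for which $i$ is neither $1$ nor of the form $p^j+1$, $j\geq 0$. Our main result is as follows.

\begin{theorem}\label{theorem:1.2}
Let $p$ be a prime number and let $n\geq 2$, $r\geq 1$. There exist a finite group $G$ and a complex representation $V$ of $G$ with the following properties.
\begin{itemize}
\item[(i)] $H^i(BG)=\{0\}$ for $0<i\leq 2n$.
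\item[(ii)] Let $P\in\Z[c_1,c_2,\dots]$ be homogeneous of degree at most $n$. If $P(V)$ is divisible by $p^r$ in $CH^*BG$, then $P$ is divisible by $p^r$ in $H^*(\BUsix;\Z)$.
\item[(iii)] Up to degree $n$, the kernel of the homomorphism
\[
\Z/p[c_1,c_2,\dots]\to CH^*BG/p,\qquad c_i\mapsto c_i(V),
\]
is exactly $J$.
\end{itemize}
\end{theorem}

For any finite group satisfying (i) and any representation, the ideal $J$ maps to zero, because of (1) and the Steenrod operations on Chow groups. Theorem~\ref{theorem:1.2} says that the vanishing of cohomology forces nothing else, however long the range is. Integrally, by (ii), it forces no polynomial relation at all among $c_3,c_4,\dots$.

A non-trivial $p$-group cannot satisfy (i). For $p$-groups, we prove the following.

\begin{theorem}\label{theorem:1.3}
Let $p$ be a prime number and let $k,n,r\geq 1$. There exist a finite $p$-group $H$ and classes $t_1,\dots,t_k\in CH^1BH$ with the following properties.
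\begin{itemize}
\item[(i)] The homomorphism from the polynomial ring $\Z/p^r[t_1,\dots,t_k]$ to $CH^*BH/p^r$ is injective up to degree $n$.
\item[(ii)] Every monomial of degree $2$ in $t_1,\dots,t_k$ maps to zero in $H^4(BH;\Z/p^r)$, and every monomial of degree $3$ maps to zero in $H^6(BH;\Z)$.
\end{itemize}
\end{theorem}

Thus the kernel of $CH^2BH/p\to H^4(BH)$ studied by Totaro and Kameko can contain elements with arbitrarily high non-zero powers. In particular, there is no uniform exponent in (2), even in codimension $2$. Our groups are very large, and we do not estimate their orders.

We detect cycles with Totaro's refined cycle map to $MU^*(-)\otimes_{MU^*}\Z$ from \cite{totaro-1997}. The main step is Lemma~\ref{lemma:5.2}. It shows that a class with a non-zero characteristic number survives there after pulling back along any map which is an equivalence for the Morava $K$-theories $K(1)$ and $K(2)$. The idea of recovering $MU_*$ from its periodic localizations goes back to the Hattori-Stong theorem \cite{hattori, stong-1965} and to Ravenel's computation of the localizations of $BP$ in \cite{ravenel}. By the work of Ravenel and Wilson \cite{ravenel-wilson}, the lemma applies to all higher connected covers of $\BUsix$. For the Brown-Peterson cohomology of spaces of this kind, see \cite{rwy}. We then replace spaces by finite groups. Killing homology with acyclic groups is the method of Kan and Thurston \cite{kan-thurston} and of Baumslag, Dyer and Heller \cite{bdh}, and we prove the finite form that we need.

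The contents of the sections are as follows. In Section~\ref{section:2}, we prove a vanishing theorem for the homology of affine groups over $\F_p$. In Section~\ref{section:3}, we use it to approximate fibrations by classifying spaces of finite groups. In Section~\ref{section:4}, we recall the cohomology of $\BUsix$ and compare this space with the $K$-theory of finite fields. In Section~\ref{section:5}, we prove a criterion for the non-vanishing of cycles. We prove Theorems~\ref{theorem:1.1} and \ref{theorem:1.2} in Section~\ref{section:6} and Theorem~\ref{theorem:1.3} in Section~\ref{section:7}.

The prime $p$ is fixed from now on and may be $2$. Homology and cohomology have coefficients in $\Z/p$ when none are indicated. All spaces have the homotopy type of CW complexes.

\section{Affine groups and polynomial functors}\label{section:2}

In this section, we define the auxiliary groups $\Pi_k$ and show that their homology vanishes in a range.

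Let $\F=\F_p$. By a functor we mean a functor from the category of finite-dimensional $\F$-vector spaces to itself. A functor $T$ is \emph{reduced} if $T(0)=0$. It is \emph{polynomial of degree at most $d$} if its $(d+1)$-st cross effect vanishes or, equivalently, if
\begin{equation}\label{equation:2.1}
\sum_{S\subset\{1,\dots,d+1\}}(-1)^{|S|}\,T\Big(f_0+\sum_{i\in S}f_i\Big)=0
\end{equation}
for all linear maps $f_0,\dots,f_{d+1}:U\to U'$. Subfunctors and quotients of polynomial functors are polynomial. For a finite-dimensional vector space $C$ and $m,t\geq 1$, the functor
\begin{equation}\label{equation:2.2}
U\mapsto H_t(K(C\otimes U,m))
\end{equation}
is reduced and polynomial of degree at most $t$. Indeed, its $j$-th cross effect is the $t$-th homology of a smash product of $j$ connected spaces.

We use three known results. Let $T$, $T'$ be polynomial functors, fix $s\geq 0$ and put $U=\F^k$. For all sufficiently large $k$, the following hold.
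\begin{itemize}
\item[(a)] The stabilization map from $k$ to $k+1$ on $H_s(GL(U);T'(U^*)\otimes T(U))$ is an isomorphism. This is twisted homological stability, due to Dwyer \cite{dwyer} and van der Kallen \cite{van-der-kallen}. See also \cite{rww}.
\item[(b)] If $s>0$, then $H_s(GL(U))=\{0\}$. This is due to Quillen \cite{quillen-1972}.
\item[(c)] If $T$ is reduced, then $H_s(GL(U);T(U))=\{0\}$. This is Betley's theorem \cite{betley} combined with (a). Using the inverse transpose, we also have $H_s(GL(U);T(U^*))=\{0\}$.
\end{itemize}

Let $I_k=\F v\oplus U$, and let $\Pi_k$ be the stabilizer of the non-zero vector $v$ in $GL(I_k)$. We have
\[
\Pi_k=U^*\rtimes GL(U),
\]
where $\varphi\in U^*$ acts by $g_\varphi(v)=v$ and $g_\varphi(x)=x+\varphi(x)v$ for $x\in U$.

\begin{proposition}\label{proposition:2.1}
Let $T$ be a reduced polynomial functor and fix $s\geq 0$. For all sufficiently large $k$, we have $H_s(\Pi_k;T(I_k))=\{0\}$ and, if $s>0$, $H_s(\Pi_k)=\{0\}$.
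\end{proposition}

The proof depends on the following lemma, which we prove afterwards.

\begin{lemma}\label{lemma:2.2}
Let $T$ be a polynomial functor and fix $s\geq 0$. The stabilization map $H_s(\Pi_k;T(I_k))\to H_s(\Pi_{k+1};T(I_{k+1}))$ is an isomorphism for all sufficiently large $k$.
\end{lemma}

The cancellation by means of \eqref{equation:2.1} in the next proof follows an idea of Scorichenko, for which we refer to \cite{djament}.

\begin{proof}[Proof of Proposition~\ref{proposition:2.1}]
The assertion on $H_s(\Pi_k)$ follows from (b), (c) and the Hochschild-Serre spectral sequence with $E^2_{a,b}=H_a(GL(U);H_b(U^*))$.

Let $T$ have degree at most $d$. Take $k$ so large that (b), (c) and Lemma~\ref{lemma:2.2} hold in all degrees up to $s$ and all ranks from $k$ on. Write $I=I_k$, $\Pi=\Pi_k$. Let $W$ be a vector space with basis $e_0,\dots,e_{d+1}$, and let $\Pi'$ be the stabilizer of $v\otimes e_0$ in $GL(I\otimes W)$. Define $\Delta:\Pi\to\Pi'$ by $\Delta(g)=g\otimes 1$. For $w\in W$, the linear map $j_w:I\to I\otimes W$, $x\mapsto x\otimes w$, is equivariant with respect to $\Delta$. So $\Delta$ and $T(j_w)$ induce a homomorphism
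\[
\phi_w:H_s(\Pi;T(I))\to H_s(\Pi';T(I\otimes W)).
\]
Put $w_S=e_0+\sum_{i\in S}e_i$. By \eqref{equation:2.1}, we have
\begin{equation}\label{equation:2.3}
\sum_{S\subset\{1,\dots,d+1\}}(-1)^{|S|}\phi_{w_S}=0.
\end{equation}

Suppose that $w=w_S$ with $S$ non-empty. Choose a decomposition $W=W'\oplus\F w$ with $e_0\in W'$, and let $\Pi''$ be the stabilizer of $v\otimes e_0$ in $GL(I\otimes W')$. Then $\phi_w$ factors through
\[
H_s(\Pi''\times GL(I\otimes w);T(I\otimes w)),
\]
where $\Pi''$ acts trivially on the coefficients. This group is zero by (c) and the K\"unneth formula. Hence \eqref{equation:2.3} gives $\phi_{e_0}=0$.

Let $W_0$ be the span of $e_1,\dots,e_{d+1}$. The homomorphism $\phi_{e_0}$ factors through
\[
H_s(\Pi\times GL(I\otimes W_0);T(I\otimes e_0)).
\]
By (b), the projection to $\Pi$ maps this group isomorphically onto $H_s(\Pi;T(I))$. Both $\Delta$ and $g\mapsto(g,1)$ are sections of this projection, so they induce the same homomorphism. Therefore $\phi_{e_0}$ is an iterated stabilization map. It is an isomorphism by Lemma~\ref{lemma:2.2} and it is zero, so $H_s(\Pi;T(I))=\{0\}$.
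\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:2.2}]
Let $F_j(U)\subset T(\F v\oplus U)$ be the subspace annihilated by the $j$-th power of the augmentation ideal of the group algebra $\F[U^*]$. It is stable under $U^*\rtimes GL(U)$. For a linear map $h:U\to U'$ and $\varphi\in U'^*$, we have $g_\varphi\circ(1\oplus h)=(1\oplus h)\circ g_{\varphi\circ h}$. Hence $F_j$ is a subfunctor of the polynomial functor $U\mapsto T(\F v\oplus U)$.

Let $T$ have degree at most $d$. Since
\[
\prod_{i\in S}g_{\varphi_i}=1+\sum_{i\in S}(g_{\varphi_i}-1),
\]
the identity \eqref{equation:2.1} gives $\prod_{i=1}^{d+1}(1-T(g_{\varphi_i}))=0$. So we have a finite filtration
\[
\{0\}=F_0(U)\subset F_1(U)\subset\dots\subset F_{d+1}(U)=T(\F v\oplus U).
\]
Each $T_j=F_j/F_{j-1}$ is a polynomial functor, and $U^*$ acts trivially on $T_j(U)$. The Hochschild-Serre spectral sequence converging to $H_*(\Pi_k;T_j(U))$ has
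\[
E^2_{a,b}=H_a(GL(U);H_b(U^*)\otimes T_j(U)).
\]
Each of these terms stabilizes by (a). The property of stabilizing passes to kernels, cokernels and extensions of sequences indexed by $k$. Hence $H_s(\Pi_k;T_j(U))$ stabilizes for every $s$ and $j$, and so does $H_s(\Pi_k;T(I_k))$.
\end{proof}

\section{Approximation by finite groups}\label{section:3}

In this section, we show how to kill cohomology classes of a finite group in a controlled way without leaving the class of finite groups.

We call a map $Y\to Z$ an \emph{$N$-equivalence} if the relative mod $p$ homology $H_i(Z,Y)$ is zero for $i\leq N$. A composite of $N$-equivalences is an $N$-equivalence.

\begin{proposition}\label{proposition:3.1}
Let $\Gamma$ be a finite group and $B\Gamma\to Z$ an $N$-equivalence, $N\geq 1$. Let $Y$ be a connected space and let $Y\to Z$ be a composite of finitely many principal fibrations with fibres of the form $K(\Z/p,m)$, $m\geq 0$. Then there exist a finite group $G$, a homomorphism $G\to\Gamma$ and an $N$-equivalence $BG\to Y$ such that the following diagram commutes up to homotopy.
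\[
\begin{CD}
BG @>>> Y\\
@VVV @VVV\\
B\Gamma @>>> Z
\end{CD}
\]
\end{proposition}

We deduce this from a lemma which lowers the degree of the fibre.

\begin{lemma}\label{lemma:3.2}
Let $\Gamma$ be a finite group and $E\to B\Gamma$ a fibration with fibre $K(A,m)$, where $A$ is a finite $\F$-vector space and $m\geq 2$. For every $N$, there exist a finite group $\Gamma'$, a finite $\F$-vector space $A'$, a fibration $E'\to B\Gamma'$ with fibre $K(A',m-1)$ and an $N$-equivalence $E'\to E$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{proposition:3.1}]
By induction, we may assume that $Y\to Z$ is a single principal fibration with fibre $K(\Z/p,m)$. Let $E$ be its pullback to $B\Gamma$. The local system $H_t(K(\Z/p,m))$ on $Z$ is constant if $m\geq 1$. If $m=0$, it is an iterated extension of constant systems, since the monodromy group is a $p$-group. So the relative Leray-Serre spectral sequence shows that $E\to Y$ is an $N$-equivalence. In particular, $E$ is connected.

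If $m\leq 1$, the space $E$ is the classifying space of a finite group. If $m\geq 2$, we apply Lemma~\ref{lemma:3.2} $m-1$ times and obtain an $N$-equivalence $BG\to E$ with $G$ finite. Finally, every map $BG\to B\Gamma$ is homotopic to one induced by a homomorphism.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:3.2}]
The fibration makes $A$ a $\Gamma$-module, and it is classified by its $k$-invariant $u\in H^{m+1}(\Gamma;A)$. We regard it as a principal bundle for the bundle of abelian groups over $B\Gamma$ with fibre $K(A,m)$. Embed $A$ in the coinduced module $C=\mathrm{Map}(\Gamma,A)$. For an integer $k$ to be chosen below, put
\[
\Gamma'=\Gamma\times\Pi_k,\qquad D=C\otimes I_k.
\]
Since $\Pi_k$ fixes $v$, the subspace $A\otimes v$ is a $\Gamma'$-submodule of $D$. So we have an exact sequence of $\Gamma'$-modules
\[
0\to A\to D\to A'\to 0.
\]
The first map factors through $C\otimes v$, and $H^{m+1}(\Gamma;C)=\{0\}$. Hence the pullback of $u$ to $\Gamma'$ is the image of some $u'\in H^m(\Gamma';A')$ under the connecting homomorphism. Let $E'\to B\Gamma'$ be the bundle with fibre $K(A',m-1)$ classified by $u'$.

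As a model of $K(A',m-1)$, take the simplicial $\Gamma'$-module associated with the complex $A\to D$, placed in degrees $m$ and $m-1$. We then have a short exact sequence of simplicial $\Gamma'$-modules
\[
0\to K(D,m-1)\to K(A',m-1)\to K(A,m)\to 0,
\]
whose second map induces the connecting homomorphism. Therefore the fibrewise quotient of $E'$ by $K(D,m-1)$ is classified by the pullback of $u$, that is, it is $E\times B\Pi_k$.

Let $\Phi$ be the homotopy fibre of the composite $E'\to E\times B\Pi_k\to E$. It fibres over $B\Pi_k$ with fibre $K(D,m-1)$. This group is connected, so its translations act trivially on its homology. Hence the monodromy action on homology is the one induced by the action of $\Pi_k$ on $D$. The Leray-Serre spectral sequence converging to $H_*(\Phi)$ thus has
\[
E^2_{s,t}=H_s(\Pi_k;T_t(I_k)),\qquad T_t(U)=H_t(K(C\otimes U,m-1)).
\]
The functors $T_t$ do not depend on $k$, and for $t>0$ they are of the form \eqref{equation:2.2}. By Proposition~\ref{proposition:2.1}, for large $k$ we have $E^2_{s,t}=\{0\}$ whenever $0<s+t\leq N$. Then $\Phi$ is connected and $H_i(\Phi)=\{0\}$ for $0<i\leq N$. So $E'\to E$ is an $N$-equivalence.
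\end{proof}

\section{The cohomology of $\BUsix$}\label{section:4}

In this section, we collect the two properties of $\BUsix$ that we use in Section~\ref{section:6}. The first one is a special case of the computations of Stong \cite{stong-1963} and Singer \cite{singer}. We recall its proof.

\begin{proposition}\label{proposition:4.1}
The integral homology of $\BUsix$ is free, of finite type and concentrated in even degrees, and $H^*(\BUsix;\mathbb{Q})=\mathbb{Q}[c_3,c_4,\dots]$. The kernel of $H^*(BU)\to H^*(\BUsix)$ is $J$, and $H^*(BU)/J$ is the polynomial algebra on the $c_i$ with $i\neq 1$ and $i\neq p^j+1$ for all $j\geq 0$.
\end{proposition}

\begin{proof}
Consider the Leray-Serre spectral sequence of
\[
K(\Z,3)\to\BUsix\to BSU.
\]
The fundamental class $\iota_0$ transgresses to $c_2$, which gives the rational cohomology. Write $\mathcal{P}^a$ for the reduced powers, with $\mathcal{P}^a=Sq^{2a}$ if $p=2$. Put $\theta_0=c_2$, $\theta_{j+1}=\mathcal{P}^{p^j}\theta_j$ and $\iota_{j+1}=\mathcal{P}^{p^j}\iota_j$. Modulo decomposable elements, we have $\mathcal{P}^ac_i\equiv\pm\binom{i-1}{a}c_{i+a(p-1)}$, and hence $\theta_j\equiv\pm c_{p^j+1}$. So $\theta_j$ may replace $c_{p^j+1}$ as a polynomial generator.

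The ring $H^*(K(\Z,3))$ is a free module over the polynomial algebra on the Bockstein images $Q_0\iota_j$, $j\geq 1$, with the square-free monomials in the $\iota_j$ as a basis. The class $\iota_j$ transgresses to $\theta_j$ and $Q_0\iota_j$ transgresses to zero. Therefore
\[
E_\infty=H^*(BSU)/(\theta_0,\theta_1,\dots)\otimes\Z/p[Q_0\iota_1,Q_0\iota_2,\dots].
\]
This is concentrated in even degrees for every $p$, which gives the assertion on integral homology. Moreover, the kernel in question is $(c_1,\theta_0,\theta_1,\dots)$. It is contained in $J$, contains $c_1,c_2$ and is closed under the reduced powers, so it equals $J$.
\end{proof}

From now on, $BU$ and $\BUsix$ are localized at $p$. Fix a prime number $\ell\neq p$. For a power $q$ of $\ell$, let $Z_q$ be the $p$-localization of $BGL(\F_q)^+$. Let $Z_\infty$ be that of $BGL(\overline{\F}_\ell)^+$. It is the mapping telescope of a sequence of spaces $Z_q$. We use the following results of Quillen \cite{quillen-1971, quillen-1972}.
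\begin{itemize}
\item[(Q1)] The homotopy groups of $Z_q$ are finite cyclic $p$-groups. For $i\geq 1$, we have $\pi_{2i-1}(Z_\infty)=\Z/p^\infty$ and $\pi_{2i}(Z_\infty)=\{0\}$.
\item[(Q2)] For given $q$ and $N$, the map $BGL_k(\F_q)\to Z_q$ is an $N$-equivalence for large $k$.
\item[(Q3)] Brauer lifting gives a mod $p$ homology equivalence $b:Z_\infty\to BU$. Its restriction to $BGL_k(\F_q)$ classifies a virtual complex representation of $GL_k(\F_q)$.
\end{itemize}
We also use the theorem of Ravenel and Wilson \cite{ravenel-wilson} that $K(\Z/p^j,m)$ is $K(h)_*$-acyclic for $m>h$. For $p=2$, see \cite[Appendix]{johnson-wilson}. Passing to the colimit, the same holds for $K(\Z/p^\infty,m)$. A fibration with $K(h)_*$-acyclic fibre is a $K(h)_*$-equivalence, by the Leray-Serre spectral sequence for $K(h)_*$.

Fix $n\geq 2$, and let $Y_q$, $Y_\infty$ be the $2n$-connected covers of $Z_q$, $Z_\infty$.

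\begin{proposition}\label{proposition:4.2}
The composite $Y_\infty\to Z_\infty\to BU$ lifts to a map $f:Y_\infty\to\BUsix$ which is both a $K(1)_*$-equivalence and a $K(2)_*$-equivalence.
\end{proposition}

\begin{proof}
Let $Z'$ be the $4$-connected cover of $Z_\infty$. The obstructions to lifting $Z'\to BU$ to $\BUsix$ lie in degrees $2$ and $4$, so a lift $b'$ exists. The homotopy groups of $Z_\infty$ are divisible, so the $i$-th homotopy group of its $p$-completion is $\mathrm{Hom}(\Z/p^\infty,\pi_{i-1}(Z_\infty))$, and likewise for $Z'$, see \cite[Chapter VI]{bousfield-kan}. Hence the $p$-completion of $Z'$ is the $5$-connected cover of that of $Z_\infty$. By (Q3), the map $b'$ is an equivalence after $p$-completion. So it is a mod $p$ homology equivalence, and therefore a $K(h)_*$-equivalence for $h\geq 1$.

The homotopy fibre of $Y_\infty\to Z'$ has finitely many non-zero homotopy groups. They are isomorphic to $\Z/p^\infty$ and lie in degrees at least $4$. By the theorem of Ravenel and Wilson and induction along the Postnikov tower, this fibre is $K(h)_*$-acyclic for $h=1,2$. So the composite $f:Y_\infty\to Z'\to\BUsix$ has the required property.
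\end{proof}

\section{The refined cycle map}\label{section:5}

In this section, we prove a criterion for a polynomial in Chern classes not to be divisible by $p^r$ in the Chow ring. It does not require the polynomial to be non-zero in the cohomology of the group.

For a smooth complex variety $U$, let $Z^*_{\mathrm{alg}}U$ be the ring of cycles modulo algebraic equivalence. It is a quotient of $CH^*U$. Totaro constructed in \cite[Theorems 3.1 and 4.1]{totaro-1997} a natural ring homomorphism
\begin{equation}\label{equation:5.1}
Z^*_{\mathrm{alg}}U\to MU^*(U)\otimes_{MU^*}\Z
\end{equation}
through which the cycle map factors. It sends the Chern classes of a vector bundle to its Chern classes in complex cobordism. Indeed, for line bundles this holds because the target is $H^2(U;\Z)$ in degree $2$ by \cite[Theorem 2.2]{totaro-1997}, and the general case follows by the splitting principle.

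Let $G$ be a finite group. By an \emph{$N$-model} for $BG$ we mean a smooth complex variety $U$ with a principal $G$-bundle, such that the classifying map $U\to BG$ has a homotopy section over the $N$-skeleton of $BG$. The quotients of open subsets of representations used to define $CH^*BG$ provide $N$-models for every $N$. For every $N$-model, there is a pullback homomorphism $CH^*BG\to Z^*_{\mathrm{alg}}U$.

\begin{proposition}\label{proposition:5.1}
Let $X$ be a space such that $H_*(X;\Z_{(p)})$ is free, of finite type and concentrated in even degrees, and let $\eta_1,\dots,\eta_k$ be maps from $X$ to $BU$. Let $Y$ be a CW complex, and let $f:Y\to X$ be a $K(1)_*$-equivalence and a $K(2)_*$-equivalence. For given $n,r\geq 1$, there exists a finite subcomplex $L\subset Y$ with the following property. Suppose that
\begin{itemize}
\item[(1)] $f|_L$ is homotopic to a composite $L\to Y'\to X$, where $H_*(Y';\Z_{(p)})$ is of finite type,
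\item[(2)] $G$ is a finite group and $BG\to Y'$ is an $N$-equivalence with $N\geq\dim L$,
\item[(3)] the pullback of $\eta_j$ to $BG$ classifies a virtual complex representation $\xi_j$ of $G$, for each $j$.
\end{itemize}
Let $P$ be an integral homogeneous polynomial of degree $d\leq n$ in the Chern classes of $k$ bundles. If $P(\xi_1,\dots,\xi_k)$ is divisible by $p^r$ in $CH^dBG$, or merely in $Z^d_{\mathrm{alg}}U$ for some $N$-model $U$, then $P(\eta_1,\dots,\eta_k)$ is divisible by $p^r$ in $H^{2d}(X;\Z_{(p)})$.
\end{proposition}

The essential point is that $L$ is chosen before $G$. Let $M=MU_{(p)}$, and let $\mathfrak{a}\subset M^*$ be the ideal generated by $p^r$ and the elements of negative degree. We obtain $L$ from the following lemma.

\begin{lemma}\label{lemma:5.2}
Let $Y$ be a CW complex, let $f:Y\to X$ be a $K(1)_*$-equivalence and a $K(2)_*$-equivalence, and let $x\in M_{2d}(X)$. There exists a finite subcomplex $L\subset Y$ with the following property. If $c\in M^{2d}(X)$ and $(f|_L)^*(c)\in\mathfrak{a}M^*(L)$, then the Kronecker product $\langle c,x\rangle\in M_0=\Z_{(p)}$ is divisible by $p^r$.
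\end{lemma}

\begin{proof}[Proof of Proposition~\ref{proposition:5.1}]
The Atiyah-Hirzebruch spectral sequence for $M_*(X)$ collapses, since it is concentrated in even degrees. So we may choose finitely many homogeneous elements $x\in M_*(X)$ whose images form a basis for $H_*(X;\Z_{(p)})$ up to degree $2n$. Let $L$ be a non-empty finite subcomplex containing the subcomplexes given by Lemma~\ref{lemma:5.2} for all these $x$. It has the property in the lemma for each of them.

Assume (1), (2), (3). It suffices to treat the case where $P(\xi_1,\dots,\xi_k)$ is divisible by $p^r$ in $Z^d_{\mathrm{alg}}U$ for an $N$-model $U$. Let $h$ be the composite $U\to BG\to Y'\to X$. Let $c\in M^{2d}(X)$ be the value of $P$ on the cobordism Chern classes of $\eta_1,\dots,\eta_k$. Applying \eqref{equation:5.1}, we obtain
\begin{equation}\label{equation:5.2}
h^*(c)\in\mathfrak{a}M^*(U).
\end{equation}

Let $B$ be the $N$-skeleton of $BG$, which we may take to be finite. The map $B\to Y'$ is an $N$-equivalence. The $\Z_{(p)}$-homology of its cofibre is of finite type, so it vanishes up to degree $N$. Hence the cofibre of $\Sigma^\infty_+B\to\Sigma^\infty_+Y'$ is $N$-connected after localization at $p$. Since $\dim L\leq N$, the map $L\to Y'$ lifts to a stable map $\Sigma^\infty_+L\to(\Sigma^\infty_+B)_{(p)}$. We compose it with the section $B\to U$. This gives an $M^*$-linear homomorphism
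\[
\sigma:M^*(U)\to M^*(L)
\]
such that $\sigma\circ h^*=(f|_L)^*$. By \eqref{equation:5.2}, we have $(f|_L)^*(c)\in\mathfrak{a}M^*(L)$. Therefore $\langle c,x\rangle$ is divisible by $p^r$ for each chosen $x$ of degree $2d$. These numbers are the values of the ordinary cohomology class $P(\eta_1,\dots,\eta_k)$ on a basis for $H_{2d}(X;\Z_{(p)})$, so this class is divisible by $p^r$.
\end{proof}

It remains to prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lemma:5.2}]
We work with module spectra over $M$ as in \cite{ekmm}. Let $R=M/p^r$. Then $R_*$ is a polynomial ring over $\Z/p^r$ on generators of positive even degree. By Quillen's splitting, we may assume that the generators include $v_1,v_2\in BP_*\subset M_*$, and we have $M_*(-)=M_*\otimes_{BP_*}BP_*(-)$. Define an $M$-module $\check R$ by the homotopy pullback square
\[
\begin{CD}
\check R @>>> R[v_1^{-1}]\\
@VVV @VVV\\
R[v_2^{-1}] @>>> R[v_1^{-1},v_2^{-1}].
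\end{CD}
\]
There is a natural map $R\to\check R$. The three localizations have homotopy groups only in even degrees. So the Mayer-Vietoris sequence gives
\[
\pi_{\mathrm{even}}(\check R)=R_*[v_1^{-1}]\cap R_*[v_2^{-1}]=R_*,
\]
where the intersection is taken in $R_*[v_1^{-1},v_2^{-1}]$. In particular,
\begin{equation}\label{equation:5.3}
\pi_0(\check R)=\Z/p^r,\qquad \pi_{-2e}(\check R)=\{0\}\quad\text{for } e>0.
\end{equation}

Let $C$ be the cofibre of $\Sigma^\infty_+f$. The spectrum $C/p^r$ is acyclic for $K(0)$, $K(1)$ and $K(2)$. By \cite[Theorem 2.1]{ravenel}, the spectra $v_h^{-1}BP$ and $K(0)\vee\dots\vee K(h)$ have the same acyclic spectra. Hence $R[v_h^{-1}]_*(C)=\{0\}$ for $h=1,2$, and consequently $R[v_1^{-1},v_2^{-1}]_*(C)=\{0\}$ and $\check R_*(C)=\{0\}$. Thus
\[
f_*:\check R_*(Y)\to\check R_*(X)
\]
is an isomorphism. Every homology class of $Y$ comes from a finite subcomplex. So there exist a finite subcomplex $L\subset Y$ and $y\in\check R_{2d}(L)$ such that $(f|_L)_*(y)$ is the image of $x$. The Kronecker product with $y$ is an $M^*$-linear homomorphism
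\[
\lambda:M^i(L)\to\pi_{2d-i}(\check R),
\]
and for $c\in M^{2d}(X)$, the element $\lambda((f|_L)^*(c))\in\Z/p^r$ is the reduction of $\langle c,x\rangle$.

Suppose that
\[
(f|_L)^*(c)=p^rz_0+\sum_j a_jz_j,\qquad a_j\in M^{-2e_j},\quad z_j\in M^{2d+2e_j}(L),\quad e_j>0.
\]
By \eqref{equation:5.3}, we have $p^r\lambda(z_0)=0$ and $\lambda(z_j)\in\pi_{-2e_j}(\check R)=\{0\}$. Hence $\langle c,x\rangle\equiv 0 \bmod p^r$.
\end{proof}

\section{The cycle map for $G$}\label{section:6}

In this section, we construct the group $G$ and prove Theorems~\ref{theorem:1.2} and \ref{theorem:1.1}. We keep the notation of Section~\ref{section:4}.

\begin{proof}[Proof of Theorem~\ref{theorem:1.2}]
First, we choose a finite field. Take a CW model of $Y_\infty$ whose $2n$-skeleton is a point. By Propositions~\ref{proposition:4.1} and \ref{proposition:4.2}, we may apply Proposition~\ref{proposition:5.1} to $f:Y_\infty\to\BUsix$ and the canonical map $\eta:\BUsix\to BU$. Let $L\subset Y_\infty$ be the resulting finite subcomplex. Since $L$ is finite, the map $L\to Z_\infty$ factors through $Z_q$ for some $q$. Since $L$ is $2n$-connected, pointed maps from $L$ lift to $2n$-connected covers, uniquely up to homotopy. So $f|_L$ is homotopic to a composite
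\[
L\to Y_q\to Y_\infty\to\BUsix.
\]
By (Q1), the homology of $Y_q$ is of finite type. This is condition (1) with $Y'=Y_q$.

Next, we choose the group. Let $N\geq\max\{\dim L,\,2n+1\}$. By (Q2), there is an $N$-equivalence $BGL_k(\F_q)\to Z_q$. By (Q1), we obtain $Y_q$ from $Z_q$ in finitely many steps, each of which kills a quotient $\Z/p$ of the lowest non-zero homotopy group. Each step is a principal fibration with fibre $K(\Z/p,m)$ for some $m\geq 0$. So Proposition~\ref{proposition:3.1} gives a finite group $G$, a homomorphism $G\to GL_k(\F_q)$ and a homotopy commutative diagram
\[
\begin{CD}
BG @>>> Y_q @>>> \BUsix\\
@VVV @VVV @VV{\eta}V\\
BGL_k(\F_q) @>>> Z_q @>>> BU,
\end{CD}
\]
in which $BG\to Y_q$ is an $N$-equivalence. This is condition (2). Since $Y_q$ is $2n$-connected and $N>2n$, it also proves (i). By (Q3), the map $BG\to BU$ classifies a virtual complex representation $\xi$ of $G$, which is condition (3). Hence Proposition~\ref{proposition:5.1} proves (ii) with $\xi$ in place of $V$.

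Now, we replace $\xi$ by a representation. Write $\xi=V_1-V_2$ and put
\[
V=V_1\oplus V_2^{\oplus(p^a-1)},
\]
where $a$ is so large that $p^r$ divides $\binom{p^a}{j}$ for $1\leq j\leq n$. The total Chern class $c(V)=c(\xi)c(V_2)^{p^a}$ is congruent to $c(\xi)$ modulo $p^r$ up to degree $n$. So (ii) holds for $V$.

Finally, we prove (iii). By (i), the finite groups $H^2(BG;\Z)$ and $H^4(BG;\Z)$ have order prime to $p$. So do their subgroups $CH^1BG$ and $CH^2BG$. Hence $c_1(V)=c_2(V)=0$ in $CH^*BG/p$. The reduced power operations on mod $p$ Chow rings \cite{brosnan} commute with pullbacks and act on Chern classes by the same formulas as in topology. Therefore $J$ maps to zero. Conversely, let $P$ be an integral homogeneous polynomial of degree at most $n$ such that $P(V)$ is divisible by $p$. We apply (ii) to $p^{r-1}P$. Since the cohomology of $\BUsix$ is torsion-free, we see that $P$ maps to zero in $H^*(\BUsix)$. By Proposition~\ref{proposition:4.1}, the reduction of $P$ belongs to $J$.
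\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
Embed $A$ in $(\Z/p^e)^m$ with $e,m\geq 1$. By Proposition~\ref{proposition:4.1}, for $i\geq 3$ the class $c_i$ is a non-zero element of the finitely generated free module $H^{2i}(\BUsix;\Z_{(p)})$. Choose $r$ such that $p^{e-1}c_i$ is not divisible by $p^r$ there for any $i$ with $3\leq i\leq n$. Let $G$, $V$ be given by Theorem~\ref{theorem:1.2}.

By the transfer, $CH^iBG$ is annihilated by the order of $G$ for $i>0$. For $3\leq i\leq n$, the element $p^{e-1}c_i(V)$ is not divisible by $p^r$, so its order is not prime to $p$. Hence the order of $c_i(V)$ is divisible by $p^e$, and $CH^iBG$ contains $\Z/p^e$.

For $i>0$, the projections of the product $G^m$ induce a homomorphism
\[
(CH^iBG)^{\oplus m}\to CH^iB(G^m).
\]
Restriction to the factors is a left inverse. So $CH^iB(G^m)$ contains $A$ for $3\leq i\leq n$. By the K\"unneth formula, $H^i(B(G^m))=\{0\}$ for $0<i\leq 2n$. Thus $G^m$ is the required group.
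\end{proof}

\begin{remark}\label{remark:6.1}
The same cycles exist on projective varieties. Let $G$, $V$, $N$ be as in the proof of Theorem~\ref{theorem:1.2}. The Godeaux-Serre construction \cite[Proposition 6.6]{atiyah-hirzebruch} gives a smooth complex projective variety $U$ with an $(N+1)$-connected map $U\to BG\times\mathbb{C}P^\infty$. It is an $N$-model, and its $\Z_{(p)}$-cohomology ring agrees with that of $\mathbb{C}P^\infty$ up to degree $2n$. By Proposition~\ref{proposition:5.1} and the proof above, (ii) and (iii) of Theorem~\ref{theorem:1.2} hold for the flat bundle on $U$ defined by $V$, with $Z^*_{\mathrm{alg}}U$ in place of $CH^*BG$. The $p$-primary parts of its Chern classes in codimensions $1,\dots,n$ are homologically trivial, so they lie in the Griffiths groups of $U$.
\end{remark}

\section{The cycle map for $H$}\label{section:7}

In this section, we prove Theorem~\ref{theorem:1.3} by applying the same method to a torus.

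\begin{proof}[Proof of Theorem~\ref{theorem:1.3}]
Let $X$ be the classifying space of the torus $(S^1)^k$. Let $\eta_1,\dots,\eta_k$ classify its standard line bundles, so that $H^*(X;\Z)=\Z[t_1,\dots,t_k]$ with $t_j=c_1(\eta_j)$. Let $\Lambda=(\Z/p^\infty)^k$ and $\Lambda_e=(\Z/p^e)^k$ be the usual subgroups of the torus. The map $B\Lambda\to X$ is a mod $p$ homology equivalence.

The monomials of degree $2$ define a class $\alpha\in H^4(B\Lambda;A)$, where $A$ is a finite sum of copies of $\Z/p^r$. Since $H^6(B\Lambda;\mathbb{Q})=\{0\}$, the Bockstein homomorphism
\[
H^5(B\Lambda;\Z/p^\infty)\to H^6(B\Lambda;\Z_{(p)})
\]
is surjective. Choosing preimages of the monomials of degree $3$, we obtain a class $\beta\in H^5(B\Lambda;D)$, where $D$ is a finite sum of copies of $\Z/p^\infty$. Let $Y$ be a CW model of the homotopy fibre of
\[
(\alpha,\beta):B\Lambda\to K(A,4)\times K(D,5).
\]
The fibre of $Y\to B\Lambda$ is $K(A,3)\times K(D,4)$. By the theorem of Ravenel and Wilson, $f:Y\to B\Lambda\to X$ is a $K(1)_*$-equivalence and a $K(2)_*$-equivalence. Let $L\subset Y$ be the finite subcomplex given by Proposition~\ref{proposition:5.1}.

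The map $L\to B\Lambda$ factors through $B\Lambda_e$ for some $e$. The cohomology of $B\Lambda_e$ and of $L$ commutes with filtered colimits of coefficient groups. So there is a finite subgroup $D'\subset D$ such that the restriction of $\beta$ to $B\Lambda_e$ is the image of a class $\beta'\in H^5(B\Lambda_e;D')$ whose pullback to $L$ is zero. Let $Y'$ be the homotopy fibre of
\[
(\alpha,\beta'):B\Lambda_e\to K(A,4)\times K(D',5).
\]
Then $L\to B\Lambda_e$ lifts to $Y'$, and the homology of $Y'$ is of finite type. Using composition series of $A$ and $D'$, we write $Y'\to B\Lambda_e$ as a composite of principal fibrations with fibres $K(\Z/p,3)$ and $K(\Z/p,4)$. We apply Proposition~\ref{proposition:3.1} to the identity map of $B\Lambda_e$, with $N>\dim L$. It gives a finite group $G$, a homomorphism $G\to\Lambda_e$ and an $N$-equivalence $BG\to Y'$ over $B\Lambda_e$.

The pullback of $\eta_j$ to $BG$ is given by a character of $G$. We write $t_j$ also for its first Chern class in $CH^1BG$. By Proposition~\ref{proposition:5.1}, the homomorphism
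\[
\Z/p^r[t_1,\dots,t_k]\to CH^*BG/p^r
\]
is injective up to degree $n$. Since $\alpha$ and $\beta'$ vanish on $Y'$, the monomials of degree $2$ vanish in $H^4(BG;\Z/p^r)$ and those of degree $3$ vanish in $H^6(BG;\Z_{(p)})$.

Let $H$ be a Sylow $p$-subgroup of $G$. By the transfer, the restriction $CH^*BG/p^r\to CH^*BH/p^r$ is injective, which proves (i). Since $H^6(BH;\Z)$ is a finite $p$-group, it equals $H^6(BH;\Z_{(p)})$, and (ii) follows.
\end{proof}

\end{document}
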